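\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\def\QED{\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{ex}{\textbf{Example}}

\begin{document}
\title{On the Optimality of Treating Interference as Noise:\\ A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Geng, Naderializadeh, Avestimehr and Jafar on treating interference as noise (TIN) in the $K$-user Gaussian interference channel. The transmit powers are read off from an arbitrary code: each transmitter takes the largest power at which its interference would nowhere exceed the entropy power of the interference plus noise produced by its own codebook. Under the condition of Geng et al., one entropy inequality then shows that TIN with these powers loses at most $\log_2(3K)$ bits per user. Optimality in generalized degrees of freedom (GDoF) and the constant gap to capacity both follow, with no potential graph, no outer bounds for cyclic channels, and no elimination of the power variables. A further paragraph gives the polyhedral description of the GDoF region.
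\end{abstract}

\section{Introduction}

Power control combined with treating interference as noise (TIN) is the most elementary way to operate an interference network. In practice its appeal is that single-user codes and decoders suffice. In theory the question is how much more an elaborate code could achieve.

For very weak interference, TIN attains the exact sum capacity \cite{MK,AV,SKC}. For two users, its range of optimality in generalized degrees of freedom (GDoF) can be read from \cite{ETW}. For $K$ users with arbitrary channel strengths, Geng, Naderializadeh, Avestimehr and Jafar \cite{GNAJ} proved the following.

\emph{Suppose that, in dB, every direct link is at least as strong as the largest cross link leaving its transmitter plus the largest cross link entering its receiver. Then TIN attains the GDoF region, and comes within $\log_2(3K)$ bits of the capacity region.}

The proof in \cite{GNAJ} computes an inner and an outer bound separately and finds that they agree. For the inner bound, the power variables are eliminated by applying the potential theorem \cite{Schrijver} to an auxiliary graph, which leaves one inequality for each cycle of users. For the outer bound, each of these inequalities is recovered from the results of Zhou and Yu \cite{ZY} on cyclic channels. Later work has reworked both halves. The cycle bounds are derived by a direct genie argument in \cite{GSJ} and on a deterministic model in \cite{SJ}. The powers are computed from shortest paths in \cite{GJ}, and the potential graph is traded for an assignment problem and its dual in \cite{YC}. All of these treatments reach optimality through a description of the TIN region from which the powers have been eliminated.

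In this work the converse itself supplies the powers. The proof has two steps. First, we assign a power to each codebook of an arbitrary code, and show, one user at a time, that TIN with these powers does nearly as well as the code (Lemma~\ref{code}). This step alone proves GDoF-optimality and the constant gap. Second, to list the inequalities that describe the region, we write down powers for every tuple satisfying them (Lemma~\ref{chain}). Only Fano's inequality, basic properties of entropy and the single-user coding theorem are assumed.

The theorems below are those of \cite{GNAJ}, and several ingredients are also borrowed. The signals $S_{ki}$ are the genie signals of Etkin, Tse and Wang \cite{ETW}. Inequality (\ref{key}) is the basic step of their bound and of \cite{ZY,GSJ}; it is also a case of the Ruzsa triangle inequality for differential entropy \cite{KM}. Defining a power parameter through the entropy of a code goes back to Bergmans' broadcast converse \cite{Bergmans}, and entropy powers of codebooks are used for two-user interference channels in \cite{Costa,PW}. Lemma~\ref{chain} is the classical optimal-path argument behind the potential theorem \cite{Bellman,Schrijver}, which was applied to TIN in \cite{GJ}. What is new, to our knowledge, is the power allocation (\ref{power}) and the resulting user-by-user comparison of an arbitrary code with TIN.

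\section{System Model and Preliminaries}

We work with the normalized channel of \cite{GNAJ}, with $K\geq 2$ users. Over a block of $n$ channel uses, receiver $k$ observes
\begin{equation}\label{channel}
Y_k=\sum_{i=1}^K g_{ki}X_i+Z_k\in\mathbb{C}^n,\qquad |g_{ki}|^2=P^{\alpha_{ki}}.
\end{equation}
Here $P>1$, the channel strength levels $\alpha_{ki}$ are nonnegative, and the phases of the gains $g_{ki}$ are arbitrary. The codewords $X_i$ carry independent messages and satisfy $E\|X_i\|^2\leq n$. The noise vectors $Z_k$ have i.i.d.\ $\mathcal{CN}(0,1)$ entries and are independent of the inputs. We take them to be independent of each other as well, which costs nothing because the receivers decode separately. The capacity region is denoted by $\mathcal{C}(P)$. Logarithms are to base 2.

\subsection{Generalized Degrees of Freedom and Constant Gap}

The GDoF region $\mathcal{D}$ consists of the limits $d=\lim_{P\to\infty}R(P)/\log P$ with $R(P)\in\mathcal{C}(P)$.

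A scheme is within $x$ bits of the capacity region if, for every $R\in\mathcal{C}(P)$, it achieves a tuple $R'$ with $R_i'>R_i-x$ for all $i$. Adding $x$ to each coordinate of a point on the outer boundary of the scheme's region then leads outside $\mathcal{C}(P)$, which is the formulation used in \cite{GNAJ}.

\subsection{Rates Achieved by TIN}

For $r=(r_1,\dots,r_K)\leq 0$, let transmitter $i$ use a Gaussian codebook of power $P^{r_i}$. By the single-user coding theorem, TIN achieves
\begin{equation*}
R_i^{\rm TIN}(r)=\log(1+\mathrm{SINR}_i),\qquad
\mathrm{SINR}_i=\frac{P^{\alpha_{ii}+r_i}}{1+\sum_{j\neq i}P^{\alpha_{ij}+r_j}}.
\end{equation*}
Define
\begin{equation}\label{Ddef}
D_i(r)\triangleq\alpha_{ii}+r_i-\max\Big\{0,\max_{j\neq i}(\alpha_{ij}+r_j)\Big\}.
\end{equation}
The denominator of $\mathrm{SINR}_i$ has $K$ terms, so
\begin{equation}\label{sinr}
P^{D_i(r)}/K\leq \mathrm{SINR}_i\leq P^{D_i(r)}.
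\end{equation}
Thus user $i$ obtains $\max\{0,D_i(r)\}$ GDoF. We write $\mathcal{P}^*\subseteq\mathcal{D}$ for the set of tuples obtained in this way, each from a single $r$ and without time-sharing.

\subsection{Entropy Power}

The entropy power of a random vector $V\in\mathbb{C}^n$ is
\begin{equation*}
N(V)\triangleq \frac{2^{h(V)/n}}{\pi e}.
\end{equation*}
We need two textbook facts \cite{CT}. Since Gaussian vectors maximize entropy, $N(V)$ is at most the variance per symbol $\frac1nE\|V-EV\|^2$, a quantity that is additive over independent summands. Since conditioning reduces entropy, $N(V+Z_k)\geq N(Z_k)=1$ when $V$ is independent of $Z_k$. All vectors whose entropy appears below have finite variance and an independent Gaussian summand, so their entropies are finite.

\section{Condition for Optimality of TIN}

The result to be proved is the following.

\begin{theorem}[{\cite[Theorem 1]{GNAJ}}]\label{main}
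Suppose that
\begin{equation}\label{cond}
\alpha_{ii}\geq\max_{k\neq i}\alpha_{ki}+\max_{j\neq i}\alpha_{ij},\qquad\forall i\in\{1,\dots,K\}.
\end{equation}
Then $\mathcal{D}=\mathcal{P}^*=\mathcal{P}$, where $\mathcal{P}$ is the polyhedron defined by
\begin{align}
0\leq d_i&\leq\alpha_{ii},\qquad\forall i\in\{1,\dots,K\},\label{single}\\
\sum_{t=1}^m d_{i_t}&\leq\sum_{t=1}^m(\alpha_{i_ti_t}-\alpha_{i_{t-1}i_t}),\label{cycle}
\end{align}
with (\ref{cycle}) imposed for all sequences $i_1,\dots,i_m$ of $m\geq2$ distinct users, and $i_0=i_m$.
\end{theorem}

We obtain power levels first from a code and then from a point of $\mathcal{P}$. The theorem follows by putting the two constructions together.

\subsection{From Codebooks to Power Levels}

Fix any code. For $k\neq i$, let
\begin{equation*}
S_{ki}\triangleq g_{ki}X_i+Z_k
\end{equation*}
be what receiver $k$ would hear from transmitter $i$ alone. Assign to transmitter $i$ the power
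\begin{equation}\label{power}
P^{r_i}\triangleq\min\Big\{1,\ \min_{k\neq i}\frac{N(S_{ki})}{P^{\alpha_{ki}}}\Big\}.
\end{equation}
This is the largest admissible power that arrives at no other receiver $k$ above the level $N(S_{ki})$. Since $N(S_{ki})\geq1$, the vector $r$ lies in the box $\mathcal{B}\triangleq[-\max_{k,i}\alpha_{ki},\,0]^K$.

\begin{ex}
If $X_i$ is i.i.d.\ Gaussian with power $q$, then $P^{r_i}=\min\{1,\,q+P^{-\max_{k\neq i}\alpha_{ki}}\}$, so the rule essentially returns $q$. If $X_i$ is drawn from a codebook of rate $R_i$, then $N(S_{ki})=2^{I(X_i;S_{ki})/n}\leq 2^{R_i}$. A low-rate codebook facing a strong cross link is therefore assigned little power, however much it actually spends.
\end{ex}

\begin{lemma}\label{code}
Assume (\ref{cond}). For every $R\in\mathcal{C}(P)$ there is an $r\in\mathcal{B}$ such that
\begin{equation}\label{outer}
R_i\leq D_i(r)\log P+\log3,\qquad\forall i\in\{1,\dots,K\}.
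\end{equation}
\end{lemma}

\textit{Proof of Lemma \ref{code}:} Take a code and define $r$ by (\ref{power}). Fix $i$ and $j\neq i$, and let
\begin{equation*}
U\triangleq g_{ii}X_i+S_{ij}
\end{equation*}
be the output of receiver $i$ when $j$ is its only interferer. We claim that
\begin{equation}\label{claim}
N(U)\leq 3P^{\alpha_{ii}+r_i}.
\end{equation}
It suffices to check this against each term of the minimum in (\ref{power}). For the first term, the variance bound gives $N(U)\leq P^{\alpha_{ii}}+P^{\alpha_{ij}}+1\leq3P^{\alpha_{ii}}$. For the term with index $k\neq i$, use $S_{ki}$ to cancel $X_i$ from $U$:
\begin{equation*}
V\triangleq U-\frac{g_{ii}}{g_{ki}}S_{ki}=g_{ij}X_j+Z_i-\frac{g_{ii}}{g_{ki}}Z_k .
\end{equation*}
By (\ref{cond}), $N(V)\leq P^{\alpha_{ij}}+1+P^{\alpha_{ii}-\alpha_{ki}}\leq3P^{\alpha_{ii}-\alpha_{ki}}$. Since $h(S_{ki}|U)\geq h(S_{ki}|U,X_i)=h(Z_k)$ and $h(U|S_{ki})=h(V|S_{ki})\leq h(V)$, the chain rule gives
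\begin{equation}\label{key}
h(U)+h(Z_k)\leq h(U,S_{ki})\leq h(S_{ki})+h(V).
\end{equation}
Hence $N(U)\leq N(V)N(S_{ki})\leq 3P^{\alpha_{ii}}N(S_{ki})/P^{\alpha_{ki}}$, and (\ref{claim}) follows.

Next, $N(S_{ij})\geq\max\{1,P^{\alpha_{ij}+r_j}\}$ by the definition of $r_j$. As $Y_i$ is $U$ plus an independent term,
\begin{equation}\label{compare}
\frac1nI(X_i;Y_i)\leq\frac1nI(X_i;U)=\log\frac{N(U)}{N(S_{ij})}
\leq\log\frac{3P^{\alpha_{ii}+r_i}}{\max\{1,P^{\alpha_{ij}+r_j}\}}.
\end{equation}
Minimizing over $j$ yields $\frac1nI(X_i;Y_i)\leq D_i(r)\log P+\log3$.

Finally, if $R\in\mathcal{C}(P)$, Fano's inequality provides for each $\epsilon>0$ a code with $R_i-\epsilon\leq\frac1nI(X_i;Y_i)$ for all $i$. Let $\epsilon\to0$ along a sequence on which the corresponding vectors $r\in\mathcal{B}$ converge. Each $D_i$ is continuous, so the limit satisfies (\ref{outer}). \hfill\QED

\bigskip
{\it Remark:} The power (\ref{power}) depends only on the codebook and the outgoing links of transmitter $i$. Also, the bound for user $i$ uses (\ref{cond}) only at that user. In an arbitrary network, (\ref{outer}) therefore holds, with one common $r$, for all the users that satisfy the condition.

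\subsection{From Cycle Bounds to Power Levels}

The next lemma is needed only for the explicit description of the region. It does not assume (\ref{cond}).

\begin{lemma}\label{chain}
For every $d\in\mathcal{P}$ there is an $r\leq0$ with $D_i(r)=d_i$ for all $i$.
\end{lemma}

\textit{Proof of Lemma \ref{chain}:} A \emph{chain} is a sequence of users $(i_1,\dots,i_m)$, $m\geq1$, in which neighboring entries differ. Its weight is
\begin{equation*}
w=\sum_{t=1}^m(d_{i_t}-\alpha_{i_ti_t})+\sum_{t=2}^m\alpha_{i_{t-1}i_t}.
\end{equation*}
A chain without repetitions has $w\leq0$: for $m=1$ this is (\ref{single}), and for $m\geq2$ the bound (\ref{cycle}) reads $w\leq-\alpha_{i_mi_1}$. In any other chain, pick a closest pair of equal entries $i_s=i_t$, $s<t$, and delete $i_{s+1},\dots,i_t$. This leaves a shorter chain with the same first entry. The terms removed from $w$ sum to at most $0$, by (\ref{cycle}) for the deleted users. So the chains starting at $i$ have a largest weight $r_i$, attained without repetitions, and $r_i\leq0$. Each of these chains is either $(i)$, or $i$ followed by a chain starting at some $j\neq i$. Therefore
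\begin{equation*}
r_i=d_i-\alpha_{ii}+\max\Big\{0,\max_{j\neq i}(\alpha_{ij}+r_j)\Big\},
\end{equation*}
which is $D_i(r)=d_i$. \hfill\QED

\subsection{Proof of Theorem \ref{main}}

Let $d=\lim_{P\to\infty} R(P)/\log P\in\mathcal{D}$. Apply Lemma~\ref{code} to each $R(P)$, divide by $\log P$, and pass to a subsequence along which the vectors in $\mathcal{B}$ converge. The limit $r\leq 0$ satisfies
\begin{equation*}
0\leq d_i\leq D_i(r),\qquad\forall i\in\{1,\dots,K\}.
\end{equation*}
Thus TIN with the powers $P^{r_i}$ gives every user at least $d_i$, and its optimality is already established.

By (\ref{Ddef}), these inequalities imply $0\leq d_i\leq\alpha_{ii}$ and $d_i\leq\alpha_{ii}-\alpha_{ij}+r_i-r_j$ for $j\neq i$. Summing the latter over $(i,j)=(i_{t-1},i_t)$, $t=1,\dots,m$, cancels the powers and gives (\ref{cycle}). Hence $\mathcal{D}\subseteq\mathcal{P}$. Lemma~\ref{chain} gives $\mathcal{P}\subseteq\mathcal{P}^*$, and $\mathcal{P}^*\subseteq\mathcal{D}$ because TIN is achievable. The three regions coincide. \hfill\QED

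\section{Constant Gap to Capacity}

Lemma~\ref{code} holds at every finite $P$, so it also yields the constant gap of \cite{GNAJ}, with the same constant.

\begin{theorem}[{\cite[Theorem 4]{GNAJ}}]\label{gap}
Under (\ref{cond}), TIN without time-sharing is within $\log_2(3K)$ bits of the capacity region.
\end{theorem}

\textit{Proof:} Given $R\in\mathcal{C}(P)$, take $r$ from Lemma~\ref{code}. By (\ref{sinr}), for every $i$,
\begin{equation*}
R_i\leq\log\big(3P^{D_i(r)}\big)\leq\log(3K\cdot\mathrm{SINR}_i)<R_i^{\rm TIN}(r)+\log(3K).\tag*{\QED}
\end{equation*}

\section{Conclusion and Future Directions}

Under (\ref{cond}), every code contains a power allocation with which TIN nearly matches it. This fact takes one entropy inequality to prove, and it accounts for both GDoF-optimality and the constant gap. Cycles are needed only to describe the region afterwards.

The argument also separates the two sources of the gap. The factor $3$ counts the terms in a variance, and the factor $K$ comes solely from replacing the sum of the interference and noise powers by their maximum in (\ref{sinr}). It would be interesting to know whether treating several interferers at once in (\ref{compare}) can reduce the dependence on $K$. Another direction is to seek analogues of the rule (\ref{power}) for cellular and multiple-antenna networks, where eliminating the power variables is more laborious.

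\begin{thebibliography}{99}

\bibitem{MK} A. S. Motahari and A. K. Khandani, ``Capacity bounds for the Gaussian interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~2, 2009.

\bibitem{AV} V. S. Annapureddy and V. V. Veeravalli, ``Gaussian interference networks: Sum capacity in the low-interference regime and new outer bounds on the capacity region,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~7, 2009.

\bibitem{SKC} X. Shang, G. Kramer, and B. Chen, ``A new outer bound and the noisy-interference sum-rate capacity for Gaussian interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~2, 2009.

\bibitem{ETW} R. Etkin, D. Tse, and H. Wang, ``Gaussian interference channel capacity to within one bit,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~12, 2008.

\bibitem{GNAJ} C. Geng, N. Naderializadeh, A. S. Avestimehr, and S. A. Jafar, ``On the optimality of treating interference as noise,'' arXiv:1305.4610, 2013; \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~4, 2015. References in the text are to the arXiv version.

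\bibitem{Schrijver} A. Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003, Theorem 8.2.

\bibitem{ZY} L. Zhou and W. Yu, ``On the capacity of the $K$-user cyclic Gaussian interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~1, 2013.

\bibitem{GSJ} C. Geng, H. Sun, and S. A. Jafar, ``On the optimality of treating interference as noise: General message sets,'' arXiv:1401.2592, 2014.

\bibitem{SJ} H. Sun and S. A. Jafar, ``On the optimality of treating interference as noise for $K$ user parallel Gaussian interference networks,'' arXiv:1401.2692, 2014.

\bibitem{GJ} C. Geng and S. A. Jafar, ``On the optimality of treating interference as noise: Compound interference networks,'' arXiv:1412.2711, 2014.

\bibitem{YC} X. Yi and G. Caire, ``Optimality of treating interference as noise: A combinatorial perspective,'' arXiv:1504.00041, 2015.

\bibitem{KM} I. Kontoyiannis and M. Madiman, ``Sumset and inverse sumset inequalities for differential entropy and mutual information,'' arXiv:1206.0489, 2012.

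\bibitem{Bergmans} P. P. Bergmans, ``A simple converse for broadcast channels with additive white Gaussian noise,'' \emph{IEEE Trans. Inf. Theory}, vol.~20, no.~2, 1974.

\bibitem{Costa} M. H. M. Costa, ``On the Gaussian interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~31, no.~5, 1985.

\bibitem{PW} Y. Polyanskiy and Y. Wu, ``Wasserstein continuity of entropy and outer bounds for interference channels,'' arXiv:1504.04419, 2015.

\bibitem{Bellman} R. Bellman, ``On a routing problem,'' \emph{Quart. Appl. Math.}, vol.~16, 1958.

\bibitem{CT} T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd ed., Wiley, 2006.

\end{thebibliography}

\end{document}
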